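# A short proof of symmetry breaking in the periodic Thomas–Fermi–Dirac–von Weizsäcker model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ricaud proved that, for a large Dirac constant, the electrons of the periodic TFDW model concentrate at a single nucleus of the supercell. He also identified their limiting profile and the first two terms of the energy. We give a short, self-contained proof of the full theorem. One localization lemma, based on a tanh cutoff that creates no quadratic error, gives the upper bound, the lower bound and compactness.

## 1. Introduction

### The theorem

Fix $c_{TF},\lambda>0$ and an integer $N\ge1$, and put $m=N^3\lambda$. The *mass* of a function $u$ is $\|u\|_2^2$. Let $\mathbb T_L=\mathbb R^3/L\mathbb Z^3$, with flat distance $d$. We identify functions on $\mathbb T_L$ with periodic functions on $\mathbb R^3$.

The periodic Coulomb potential $G_N$ is the mean-zero solution of $-\Delta G_N=4\pi(\delta_0-N^{-3})$ on $\mathbb T_N$. The nuclei are the $N^3$ points $R\in\mathbb Z^3/N\mathbb Z^3$. Their total potential is $\sum_RG_N(\cdot-R)=G_1$. Let $E_N(c)$ be the infimum of
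$$
\mathcal E_{N,c}(w)=\int_{\mathbb T_N}\Big(|\nabla w|^2+\tfrac35c_{TF}|w|^{10/3}-\tfrac34c|w|^{8/3}+\tfrac12(G_N*|w|^2)|w|^2-G_1|w|^2\Big)
$$
over $w\in H^1(\mathbb T_N)$ of mass $m$. Ricaud normalizes by $\min G_N=0$. This changes the energy by a constant independent of $w$ and $c$, which does not affect Theorem 1.

The limit problem is
$$
\mathcal J(u)=\int\Big(|\nabla u|^2+\tfrac35c_{TF}|u|^{10/3}-\tfrac34|u|^{8/3}\Big),\qquad
J(t)=\inf_{u\in H^1(\mathbb R^3),\ \|u\|_2^2=t}\mathcal J(u).
$$
Let $\mathcal M$ be the set of minimizers for $J(m)$. The proof will show that it is nonempty. Put
$$
\mathcal D(u)=\frac12\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|}\,dx\,dy,\qquad
\mathcal S(u)=\mathcal D(u)-\int\frac{|u|^2}{|x|},\qquad S=\inf_{\mathcal M}\mathcal S.
$$

**Theorem 1** (Ricaud [1, Theorem 2 and Corollary 3]).

(a) *As $c\to\infty$, $E_N(c)=c^2J(m)+cS+o(c)$.*

(b) *Let $c_n\to\infty$ and let $w_n\ge0$ be minimizers for $E_N(c_n)$. There are a nucleus $R$ and a function $Q\in\mathcal M$ with $\mathcal S(Q)=S$ such that, along a subsequence,*
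$$c_n^{-3/2}w_n(R+\cdot/c_n)\to Q$$
*locally uniformly, and hence in $L^p_{\rm loc}(\mathbb R^3)$ for every $p$.*

(c) *For large $c$, nonnegative minimizers exist, and the $N^3$ lattice translates of any one of them are distinct minimizers.*

(d) *If $N\ge2$, then $E_N(c)<N^3E_1(c)$ for large $c$.*

### Previous work

The only proof of Theorem 1 that I know is the one in [1], which refers to Ricaud's thesis for some details. It uses three groups of tools.

1. **A theory of the limit problem.** This covers existence by rearrangement, radial monotonicity by analyticity and the Brothers–Ziemer theorem, the sign of the Lagrange multiplier, and exponential decay.
2. **Concentration-compactness** [2]. Functions on growing tori are decomposed into arbitrarily many bubbles, and the Brezis–Lieb lemma is then applied.
3. **An auxiliary periodic problem without Coulomb terms.** Its minimizers are shown to decay exponentially, using convergence of multipliers, $H^2$ convergence and barriers.

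Later papers treat neighbouring questions. Gontier, Lewin and Nazar [3] prove symmetry breaking for a periodic Kohn–Sham model with large Dirac exchange. Holst et al. [4] treat the hydrogen molecule, using uniqueness and stability of the limiting soliton. Uniqueness for the limit problem above was studied by Lewin and Rota Nodari [5], and a recent preprint of Luo [6] obtains it for every mass. None of these results is used here.

### What is new

The contribution is the proof, which needs none of the tools 1–3.

The difficulty is the second-order term. After rescaling, one must compare a torus of side $Nc$ with $\mathbb R^3$ up to an error $o(1/c)$. The usual estimate for cutting a function along a well-placed grid of mesh $r$ is $O(1/r)$, which just fails. Two observations improve it.

- Multiplication by $\tanh(\sqrt\mu\,\operatorname{dist}(\cdot,\Gamma))$ makes $u$ vanish on $\Gamma$ without increasing $|\nabla u|^2+\mu|u|^2$ anywhere.
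- The only remaining error is superquadratic in $u$, so Sobolev's inequality improves $r^{-1}$ to $r^{-4/3}$.

This gives Lemma 2. Applied on $\mathbb R^3$ with $r\sim c$, it gives the upper bound. Applied on the torus with $r=c$, it gives the lower bound. Applied with $r$ fixed, it gives compactness.

Several ingredients are borrowed. The dilation in Lemma 1 is the classical argument for strict subadditivity, also used in [1]. Averaging over translates of a grid is the "sliding" method of [7]. The cutoff computation is a variant of IMS localization, with the transition profile familiar from the Modica–Mortola functional.

Theorem 1 is proved in Sections 2–4. The appendix proves the companion result of [1] for small $c$.

### Standard tools

Constants $C$ may depend on $c_{TF},\lambda,N$, but never on $c$, $L$ or $r$. We use the Sobolev and Hardy inequalities on $\mathbb R^3$,
$$\|u\|_6\le C\|\nabla u\|_2,\qquad \|u/|x|\|_2\le2\|\nabla u\|_2,$$
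and the compactness of $H^1\subset L^4$ and $H^2\subset C^0$ on a fixed ball or torus.

Let $X$ be $\mathbb R^3$ or $\mathbb T_L$ with $L\ge1$, and let $Z\subset X$ be a set of points at mutual distance at least $1$. Then, uniformly in $X$ and $Z$,
$$
\|u\|_p\le C\|u\|_{H^1}\quad(2\le p\le6),\qquad \|u/d(\cdot,Z)\|_2\le C\|u\|_{H^1}.\tag{1}
$$
For the first inequality, sum Sobolev's inequality over a tiling by cubes of side between $1/2$ and $1$. For the second, apply Hardy's inequality with a fixed cutoff in each of the disjoint balls $B(z,1/2)$, $z\in Z$.

## 2. The localization lemma

Completing a square gives $\frac35c_{TF}s^{10/3}-\frac34s^{8/3}\ge-\frac{15}{64c_{TF}}s^2$, so $J(m)$ is finite. Also $J(m)<0$: under $u\mapsto s^{3/2}u(s\,\cdot)$, the positive terms of $\mathcal J$ scale like $s^2$ and the negative term like $s$.

On $\mathbb R^3$ or on a torus, define
$$
\mathcal A(u)=\mathcal J(u)+\mu\|u\|_2^2,\qquad\text{where }\ \mu=-J(m)/m>0.
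$$
For $u$ of mass $m$,
$$
\mathcal A(u)=\mathcal J(u)-J(m)\ge\|u\|_{H^1}^2-C.\tag{2}
$$
On $\mathbb R^3$, such a function has $\mathcal A(u)\ge0$, with equality exactly when $u\in\mathcal M$.

**Lemma 1.** *There is $\kappa>0$ such that every $v\in H^1(\mathbb R^3)$ of mass $t\le m$ satisfies $\mathcal A(v)\ge\kappa\,t(m-t)$.*

*Proof.* Assume $t>0$, and put $K=\|\nabla v\|_2^2$ and $s=(m/t)^{1/3}$. The function $v(\cdot/s)$ has mass $m$, so $0\le\mathcal A(v(\cdot/s))=sK+s^3(\mathcal A(v)-K)$. Hence
$$
\mathcal A(v)\ge\big(1-(t/m)^{2/3}\big)K\ge\tfrac2{3m}(m-t)K.\tag{3}
$$
Next, $\frac34|v|^{8/3}\le\frac\mu2|v|^2+C|v|^{10/3}$ and $\int|v|^{10/3}\le t^{2/3}\|v\|_6^2\le CK$. Therefore $\frac\mu2t\le\mathcal A(v)+CK$. Multiply by $m-t$ and use (3). ∎

**Lemma 2.** *For each $M>0$ there are $C$ and $r_0\ge1$ with the following property. Let $r\ge r_0$, and let $X$ be $\mathbb R^3$ or $\mathbb T_L$ with $L\ge r$. Let $u\in H^1(X)$ have mass $m$ and $\|u\|_{H^1}\le M$, and put*
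$$\varepsilon=\mathcal A(u)+Cr^{-4/3}.$$
*Then there are an open cube $B\subset X$ of side at most $r$ and a function $v\in H_0^1(B)$ with $|v|\le|u|$, $\|v\|_{H^1}\le C$ and*
$$
0\le\mathcal A(v)\le\varepsilon,\qquad \|u-v\|_2^2\le m-\|v\|_2^2\le C\varepsilon.
$$

*Proof.* On the torus, first decrease $r$ by a factor of at most $2$ so that $L/r$ is an integer. For $a\in[0,r)^3$, the planes $x_i\in a_i+r\mathbb Z$ divide $X$ into open cubes of side $r$. Put
$$
h(x)=\min_{i=1,2,3}\operatorname{dist}(x_i-a_i,r\mathbb Z),\qquad
\chi=\tanh(\sqrt\mu\,h),\qquad \eta=\frac1{\cosh(\sqrt\mu\,h)}.
$$
Then $\chi^2+\eta^2=1$, and almost everywhere $|\nabla\chi|\le\sqrt\mu\,\eta^2$ and $|\nabla\eta|\le\sqrt\mu\,\eta$.

*The cost of cutting.* By Cauchy–Schwarz in $\mathbb R^2$,
$$
|\nabla(\chi u)|^2\le\big(\chi\,|\nabla u|+\eta\cdot\sqrt\mu\,\eta|u|\big)^2\le|\nabla u|^2+\mu\eta^2|u|^2.
$$
Adding $\mu\chi^2|u|^2$ gives
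$$
|\nabla(\chi u)|^2+\mu|\chi u|^2\le|\nabla u|^2+\mu|u|^2.\tag{4}
$$
Multiplying by $\chi$ also decreases $|u|^{10/3}$. Bernoulli's inequality gives $\frac34(1-\chi^{8/3})\le\eta^2$. Thus
$$
\mathcal A(\chi u)\le\mathcal A(u)+\int\eta^2|u|^{8/3}.
$$

*Choice of the grid.* We have $\eta(x)\le2\sum_ie^{-\sqrt\mu\operatorname{dist}(x_i-a_i,r\mathbb Z)}$. So for each $x$, the average of $\eta(x)$ over $a$ is at most $12/(\sqrt\mu\,r)$. By Fubini's theorem we can choose $a$ such that
$$
\int\eta\,(|\nabla u|^2+|u|^2)\le C/r.\tag{5}
$$
Since $|\nabla\eta|\le\sqrt\mu\,\eta$ and $\eta^{3/2}\le\eta$, it follows that $\|\eta^{3/4}u\|_{H^1}^2\le C/r$. By (1),
$$
\int\eta^2|u|^{8/3}=\|\eta^{3/4}u\|_{8/3}^{8/3}\le Cr^{-4/3}.
$$
Hence $\mathcal A(\chi u)\le\varepsilon$.

*Choice of the cube.* The Lipschitz function $\chi$ vanishes on the grid. So the restriction $v_j$ of $\chi u$ to the $j$-th cube lies in $H_0^1$ of that cube, and can be regarded as a function on $\mathbb R^3$. By (5), for $r_0$ large, the masses $t_j$ of these pieces satisfy
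$$\sum_jt_j=m-\int\eta^2|u|^2\in[m/2,m].$$
Let $v$ be a piece of largest mass, and call this mass $t$. Lemma 1 gives $\mathcal A(v_j)\ge0$ for all $j$, and
$$
\varepsilon\ge\sum_j\mathcal A(v_j)\ge\kappa\sum_jt_j(m-t_j)\ge\frac{\kappa m}2(m-t).
$$
Therefore $0\le\mathcal A(v)\le\varepsilon$ and $m-t\le C\varepsilon$.

Finally, $v=\varphi u$ with $0\le\varphi\le1$, so $|u-v|^2\le|u|^2-|v|^2$. The $H^1$ bound follows from (4). ∎

## 3. Rescaling and the Coulomb terms

For $c\ge1$, let $X_c=\mathbb T_{Nc}$, with fundamental cube $\Omega_c=(-Nc/2,Nc/2)^3$. The substitution $u(x)=c^{-3/2}w(x/c)$ preserves mass and gives
$$
\mathcal E_{N,c}(w)=c^2J(m)+c^2\mathcal A(u)+c\,\mathcal S_c(u),\qquad
\mathcal S_c(u)=\int_{X_c}\big(\tfrac12g_c*|u|^2-V_c\big)|u|^2,
$$
where $g_c=c^{-1}G_N(\cdot/c)$ and $V_c=c^{-1}G_1(\cdot/c)$. Part (a) of the theorem thus says that
$$
e(c):=\frac{E_N(c)-c^2J(m)}{c}=\inf_{u\in H^1(X_c),\ \|u\|_2^2=m}\big\{c\,\mathcal A(u)+\mathcal S_c(u)\big\}
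$$
tends to $S$.

The function $G_N$ is smooth away from $0$. Near $0$, the difference $G_N-1/|x|$ has constant Laplacian and so is smooth. Hence, uniformly on $X_c$,
$$
g_c(x-y)=\frac1{d(x,y)}+O(1/c),\qquad V_c(x)=\frac1{d(x,c\mathbb Z^3)}+O(1/c).\tag{6}
$$
By (1) and Cauchy–Schwarz, every $u$ of mass $m$ satisfies
$$
\|V_cu\|_2+\big\|g_c*|u|^2\big\|_\infty+|\mathcal S_c(u)|\le C\|u\|_{H^1}.\tag{7}
$$

For fixed $c$, minimizing sequences are bounded in $H^1$ by (2) and (7). All terms except the gradient term are continuous on $L^4(X_c)$, because $g_c,V_c\in L^2$. So a minimizer exists, and its modulus is a nonnegative minimizer.

**Lemma 3.** *Let $c_n\to\infty$ and $z_n\in X_{c_n}$. Let $u_n\in H^1(X_{c_n})$ have mass $m$ and bounded $H^1$ norms. Suppose that $\mathbf 1_{\Omega_{c_n}}u_n(z_n+\cdot)\to Q$ in $L^2(\mathbb R^3)$, with $Q\in H^1(\mathbb R^3)$.*

(i) *If $z_n\in c_n\mathbb Z^3$, then $\mathcal S_{c_n}(u_n)\to\mathcal S(Q)$.*

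(ii) *If $d(z_n,c_n\mathbb Z^3)\to\infty$, then $\mathcal S_{c_n}(u_n)\to\mathcal D(Q)$.*

*Proof.* Fix $\tau>0$. Drop the $O(1/c)$ terms in (6) and replace each $1/d$ by $1/(d+\tau)$. Since $0\le\frac1d-\frac1{d+\tau}\le\frac\tau{d^2}$, inequality (1) shows that $\mathcal S_{c_n}(u_n)$ changes by $O(\tau+1/c_n)$. The same replacement changes $\mathcal S(Q)$ and $\mathcal D(Q)$ by $O(\tau)$.

The new kernels are bounded by $1/\tau$ and converge pointwise in coordinates centred at $z_n$. The repulsive kernel tends to $1/(|x-y|+\tau)$. The attractive one tends to $1/(|x|+\tau)$ in case (i) and to $0$ in case (ii). The densities converge in $L^1$, so the modified integrals converge by dominated convergence. Now let $\tau\to0$. ∎

## 4. Proof of Theorem 1

Throughout, $c$ is large.

**Step 1: upper bound.** Take $U\in H^1(\mathbb R^3)$ of mass $m$ with $\mathcal A(U)\le c^{-4/3}$. Such a function exists by the definition of $J(m)$, and $\|U\|_{H^1}\le C$ by (2).

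Apply Lemma 2 to $U$ on $\mathbb R^3$ with $r=c/4$, and put $U_c=\sqrt m\,v/\|v\|_2$. The normalizing factor is $1+O(c^{-4/3})$, and each term of $\mathcal A(v)$ is bounded. Hence
$$
\|U_c\|_{H^1}\le C,\qquad\mathcal A(U_c)\le Cc^{-4/3},\qquad\|U_c-U\|_2\le Cc^{-2/3}.
$$
Since $U_c$ is supported in a cube of side at most $c/4$, we may regard it as a function on $X_c$. Then
$$
e(c)\le\mathcal S_c(U_c)+Cc^{-1/3}\le C.\tag{8}
$$

If $U\in\mathcal M$, the same $U$ serves for every $c$. Then $U_c\to U$ in $L^2$, so the cubes meet a fixed ball and eventually lie in $\Omega_c$. Lemma 3(i) with $z_n=0$ gives
$$
\limsup_{c\to\infty}e(c)\le\mathcal S(U)\qquad\text{for every }U\in\mathcal M.\tag{9}
$$

**Step 2: lower bound.** Let $u_c\ge0$ be any minimizer for $e(c)$. By (2), (7) and (8),
$$
\|u_c\|_{H^1}\le C,\qquad\mathcal A(u_c)\le C/c.\tag{10}
$$
Lemma 2 on $X_c$ with $r=c$ gives $\mathcal A(u_c)\ge-Cc^{-4/3}$. Therefore
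$$
e(c)\ge\mathcal S_c(u_c)-Cc^{-1/3}.\tag{11}
$$

**Step 3: compactness.** Fix a large $r_1$. For $r_1\le r\le c$, Lemma 2 and (10) give a cube $B_r$ of side at most $r$ such that
$$\int_{B_r}u_c^2\ge m-C(c^{-1}+r^{-4/3})>m/2.$$
Each $B_r$ therefore meets $B_{r_1}$. If $y_c$ is the centre of $B_{r_1}$, it follows that
$$
\int_{d(x,y_c)\le3r}u_c^2\ge m-C(c^{-1}+r^{-4/3})\qquad(r_1\le r\le c).\tag{12}
$$

The Euler–Lagrange equation is
$$
-\Delta u_c-\nu_cu_c=u_c^{5/3}-c_{TF}u_c^{7/3}+c^{-1}(V_c-g_c*u_c^2)u_c.
$$
Its right side is bounded in $L^2$ by (1), (7) and (10). Testing with $u_c$ bounds the multiplier $\nu_c$. Since $\|D^2u\|_2=\|\Delta u\|_2$ on a torus, we get $\|u_c\|_{H^2}\le C$.

Now let $c_n\to\infty$, let $u_n\ge0$ be minimizers for $e(c_n)$, and let $y_n$ be their centres. Let $z_n$ be any points with $d(z_n,y_n)$ bounded, and put
$$f_n=\mathbf 1_{\Omega_{c_n}}u_n(z_n+\cdot).$$
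By the $H^2$ bound, a subsequence of $f_n$ converges locally uniformly, and weakly in $H^1$ on every ball, to some $Q\in H^1(\mathbb R^3)$.

Fatou's lemma gives $\|Q\|_2^2\le m$. By (12), $\|Q\|_2^2\ge m-Cr^{-4/3}$ for every $r\ge r_1$. So $Q$ has mass $m$, and $f_n\to Q$ in $L^2(\mathbb R^3)$. Interpolating with the $L^6$ bound gives convergence in $L^{8/3}$ and $L^{10/3}$. Lower semicontinuity of the gradient term and (10) now give
$$\mathcal A(Q)\le\liminf\mathcal A(u_n)\le0.$$
Thus $Q\in\mathcal M$.

**Step 4: conclusion.** Suppose that $d(y_n,c_n\mathbb Z^3)\to\infty$ along a subsequence, and apply Step 3 with $z_n=y_n$. By (11) and Lemma 3(ii), along a further subsequence,
$$\liminf e(c_n)\ge\mathcal D(Q)>\mathcal S(Q).$$
This contradicts (9) with $U=Q$.

So $d(y_n,c_n\mathbb Z^3)$ is bounded. There are finitely many nuclei, so after passing to a subsequence we may apply Step 3 with $z_n=c_nR$ for a fixed nucleus $R$. By Lemma 3(i), (11) and (9), the limit $Q\in\mathcal M$ satisfies
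$$
S\le\mathcal S(Q)\le\liminf e(c_n)\le\limsup e(c_n)\le S.
$$
This proves (b). Every sequence $c_n\to\infty$ has such a subsequence, so (a) follows.

Along this subsequence, the $L^2$ convergence of $f_n$ shows that the mass of $w_n$ in the unit cell centred at $R$ tends to $m$. The original sequence of minimizers was arbitrary. Hence, for large $c$, every nonnegative minimizer has more than half its mass in the unit cell of one nucleus. Its $N^3$ lattice translates have the same energy and single out different cells. This proves (c).

Finally, let $N\ge2$, so that $\lambda<m$. Lemma 1 gives $J(\lambda)+\mu\lambda\ge\kappa\lambda(m-\lambda)>0$. Thus $N^3J(\lambda)>-\mu m=J(m)$. Comparing (a) for $N$ with (a) for $1$ proves (d). ∎

## Appendix: small Dirac constant

For completeness we prove the companion theorem. The convexity argument is Ricaud's. A direct lower bound on the minimizer replaces his passage to the limit $c\to0$. The exact identity $E_N=N^3E_1$ requires compatible additive constants in $G_N$ and $G_1$, as in our normalization.

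**Theorem 2** ([1, Theorem 1]). *There is $\delta>0$, depending only on $c_{TF}$ and $\lambda$, such that the following holds for $0\le c<\delta$. The problem $E_1(c)$ has a positive, nonconstant minimizer $w\in H^2(\mathbb T_1)$, which is the unique ground state of*
$$H=-\Delta+c_{TF}w^{4/3}-cw^{2/3}+G_1*w^2-G_1.$$
*For every $N\ge1$, $w$ is the unique minimizer for $E_N(c)$ up to a phase, and $E_N(c)=N^3E_1(c)$.*

*Proof.* Take $N=1$ and $0\le c\le1$. As in (2) and (7), $\mathcal E_{1,c}(w)\ge\frac12\|w\|_{H^1}^2-C$ for $w$ of mass $\lambda$. The constant trial function gives $E_1(c)\le C$. As in Section 3, there is a minimizer $w\ge0$, and $\|w\|_{H^1}\le C$.

It solves $Hw=\nu w$. As in Step 3, this gives $|\nu|+\|w\|_{H^2}\le C$, and hence $\|w\|_\infty\le C$. The function $w$ is not constant, because $G_1$ is not. The potential in $H$ lies in $L^2$, so $H$ is self-adjoint on $H^2$ by the Kato–Rellich theorem.

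Since $G_1$ is bounded below, $(-\Delta+k^2)w\ge w$ for some $k>0$ independent of $c$. The kernel of $(-\Delta+k^2)^{-1}$ on $\mathbb T_1$ is the periodization of $e^{-k|x|}/(4\pi|x|)$, which is at least $e^{-k}/(4\pi)$. Therefore
$$
w\ge\frac{e^{-k}}{4\pi}\int_{\mathbb T_1}w\ge\frac{e^{-k}\lambda}{4\pi\|w\|_\infty}\ge\beta>0,
$$
with $\beta$ independent of $c$. Set $\delta=\min(1,c_{TF}\beta^{2/3})$ and assume $c<\delta$.

Now let $N$ be arbitrary and put $\rho=w^2$. Since $\rho$ is $1$-periodic, $G_N*\rho=G_1*\rho$, and so $\mathcal E_{N,c}(w)=N^3E_1(c)$. For smooth $\psi$ on $\mathbb T_N$, testing $Hw=\nu w$ with $|\psi|^2/w$ gives
$$
\langle\psi,(H-\nu)\psi\rangle=\int_{\mathbb T_N}w^2|\nabla(\psi/w)|^2.
$$
This extends to $H^1(\mathbb T_N)$ by density, and shows that $w$ is the unique ground state.

Let $\psi$ have mass $N^3\lambda$. Put $\sigma=|\psi|^2$ and $f(s)=c_{TF}s^{2/3}-cs^{1/3}$. The last identity gives
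$$
\mathcal E_{N,c}(\psi)-\mathcal E_{N,c}(w)=\int_{\mathbb T_N}\Big(w^2|\nabla(\psi/w)|^2+\tfrac12(\sigma-\rho)\,G_N*(\sigma-\rho)+\int_\rho^\sigma\big(f(s)-f(\rho)\big)ds\Big).
$$
The second term has nonnegative integral, because $G_N$ has nonnegative Fourier coefficients. The third term is nonnegative, because $c_{TF}\rho^{1/3}>c$ implies that
$$
f(s)-f(\rho)=(s^{1/3}-\rho^{1/3})\big(c_{TF}(s^{1/3}+\rho^{1/3})-c\big)
$$
has the sign of $s-\rho$. So $w$ is a minimizer for $E_N(c)$, and equality forces $\psi/w$ to be constant. ∎

## References

1. J. Ricaud, *Symmetry breaking in the periodic Thomas–Fermi–Dirac–von Weizsäcker model*, Ann. Henri Poincaré 19 (2018); arXiv:1703.07284.
2. P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case*, parts 1 and 2, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984).
3. D. Gontier, M. Lewin and F. Q. Nazar, *The nonlinear Schrödinger equation for orthonormal functions: I. Existence of ground states*, arXiv:2002.04963.
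4. M. Holst, H. Hu, J. Lu, J. L. Marzuola, D. Song and J. Weare, *Symmetry breaking and the generation of spin ordered magnetic states in density functional theory due to Dirac exchange for a hydrogen molecule*, arXiv:1902.03497.
5. M. Lewin and S. Rota Nodari, *The double-power nonlinear Schrödinger equation and its generalizations: uniqueness, non-degeneracy and applications*, arXiv:2006.02809.
6. H. Luo, *Uniqueness of positive normalized solutions for the double-power nonlinear Schrödinger equation in $\mathbb R^3$*, arXiv:2611.38524.
7. J. G. Conlon, E. H. Lieb and H.-T. Yau, *The $N^{7/5}$ law for charged bosons*, Comm. Math. Phys. 116 (1988), 417–448.
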